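\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{Double cosets and the index map of \\ almost finite groupoids
\thanks{2020 Mathematics Subject Classification: 37B05, 22A22}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H. Matui proved that the index map of an almost finite groupoid is onto
and that every element of index zero factors into four torsion elements
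of the topological full group.
We give a short proof of this theorem, based on a complete invariant
for the double cosets of the full group of an elementary subgroupoid.
The proof uses no invariant measures.
It produces three factors, all of them elementary,
and so it identifies the kernel of the index map
for groupoids which need not be principal or minimal.
An example shows that three factors are necessary.
\end{abstract}

\section{Introduction}

Let $G$ be an essentially principal \'etale groupoid
with compact and totally disconnected unit space.
Each element of the topological full group $[[G]]$ defines a $1$-cycle
in the homology theory of M. Crainic and I. Moerdijk \cite{CM},
and this gives a homomorphism $I:[[G]]\to H_1(G)$ known as the index map.
It goes back to \cite{GPS99} for minimal $\Z$-actions
and was defined in general by H. Matui \cite{M12}.
The main theorem of \cite{M12} concerns almost finite groupoids.
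For these, $I$ is surjective, and every element of $\ker I$ has the form
$\gamma_1\gamma_2\gamma_3\gamma_4$ with $\gamma_k\in[[G]]$ and
$\gamma_1,\gamma_2^2,\gamma_3,\gamma_4$ elementary
(\cite[Theorems 7.5 and 7.13]{M12}).
Here a homeomorphism is elementary if it has finite order
and all its powers have clopen fixed point sets.
When $G$ is principal, it follows that $\ker I$ is generated
by transpositions (\cite[Theorem 3.3]{M16}).
X. Li \cite[Section 6]{Li} later obtained surjectivity and
generation by transpositions for minimal groupoids with comparison
on Cantor sets, using algebraic $K$-theory spectra and homological stability.
For almost finite groupoids in general, and for the bound on
the number of factors, the only earlier proof we know is the original one.

The purpose of this paper is to give a simpler proof of Matui's theorem
(Theorem \ref{surjective} and Theorem \ref{kernel}).
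Our starting point is a classical fact about a finite set divided into blocks.
Two permutations lie in the same double coset of the block-preserving subgroup
exactly when they carry the same number of points
from each block to each other block (\cite[Section 1.3]{JK}).
We take the orbits of an elementary subgroupoid $K$ as blocks,
and call the analogue of this table of numbers the flux.
It determines the double coset of $[[K]]$ in $[[G]]$ (Lemma \ref{coset}).
Almost finiteness lets us choose $K$ so that a given flux
fits inside the blocks, and surjectivity follows.
If $I(\gamma)=0$, then the flux of $\gamma$ is the difference of the fluxes
of two families of triangles.
We realize these by elements $\alpha_1,\alpha_2$ with $\alpha_k^3=\id$,
in such a way that $\gamma\alpha_1$ and $\alpha_2$ have the same flux.
Then $\gamma\alpha_1\in[[K]]\alpha_2[[K]]$,
so $\gamma$ is a product of three elementary elements.
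This is stronger than the original statement.
It shows that $\ker I$ is generated by transpositions
with no assumption of principality or minimality (Corollary \ref{quotient}),
and the number three is optimal (Proposition \ref{sharp}).

Two ideas are taken from \cite{M12}:
summing a chain over $K$ on both sides (\cite[Lemma 7.4]{M12}),
and moving the ends of arrows within $K$-orbits to make them disjoint,
which turns triangles into elements of order three
(\cite[Theorem 7.5 and Lemma 7.11]{M12}).
The simplification comes from comparing two different elements
of $[[G]]$ through their fluxes.
In \cite[Lemmas 7.10--7.12]{M12} a single element is modified three times:
it is made to fix half of the space for every invariant measure,
then its flux is made symmetric,
and finally it is moved into $[[K]]$ by a square root of an element of $[[K]]$.
Here one comparison replaces these three stages.
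Invariant measures, their weak limits and Kakutani equivalence
are not needed, and almost finiteness enters through one inequality
(Lemma \ref{room}).
No result of \cite{M12} is assumed.

Section 2 fixes notation and contains a matching lemma.
Section 3 introduces the flux.
In Section 4 we realize $1$-chains by $G$-sets (Proposition \ref{realize}).
This one statement gives both the surjectivity of $I$ and
Matui's description of equality in $H_0(G)$ (Theorem \ref{clopen}).
Section 5 completes the proof of the main theorem.
Section 6, which is not used elsewhere, gives two examples
showing the limits of these results.

\section{Preliminaries}

All spaces are locally compact and Hausdorff,
and an \'etale map is a local homeomorphism.
An \'etale map $p:Z\to S$ induces $p_*:C_c(Z,\Z)\to C_c(S,\Z)$
by summation over fibres.
For compact $Z$ we thus have $p_*(1)(y)=\lvert p^{-1}(y)\rvert$.
Functions on clopen subsets are extended by zero,
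and composition of maps is often written by juxtaposition.

In the whole paper $G$ is an \'etale groupoid
with range and source maps $r$ and $s$,
and its unit space $X$ is compact and totally disconnected.
The set $X$ is clopen in $G$.
A continuous map $c:Z\to G$ is \'etale as soon as $sc$ is,
because $s$ is locally invertible.
For $A\subset X$ we put $G|A=r^{-1}(A)\cap s^{-1}(A)$,
and call $A$ $G$-full if it meets every orbit $G(x)=r(Gx)$.
The groupoid is minimal if all orbits are dense,
principal if $\{g\mid r(g)=s(g)\}$ equals $X$,
and essentially principal if the interior of this set equals $X$.

A $G$-set is a subset of $G$ on which $r$ and $s$ are injective.
The compact open $G$-sets form a base of $G$.
Hence every non-negative $f\in C_c(G,\Z)$ is a finite sum of
characteristic functions of such sets.
Taking their disjoint union, we can write $f=c_*(1)$
with $Z$ compact and $c:Z\to G$ \'etale.
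A compact open $G$-set $U$ defines a homeomorphism
$\tau_U:s(U)\to r(U)$ by $\tau_U(s(u))=r(u)$.

\begin{df}[{\cite[Definitions 2.2, 2.3 and 7.6]{M12}}]
\
\begin{enumerate}
\item The topological full group $[[G]]$ consists of the maps $\tau_U$,
where $U$ is a compact open $G$-set with $s(U)=r(U)=X$.
\item An element $\gamma\in[[G]]$ is elementary if it has finite order and
the fixed point set of each power of $\gamma$ is clopen.
\item An elementary subgroupoid of $G$ is
a compact open principal subgroupoid containing $X$.
\end{enumerate}
\end{df}

Powers, inverses and conjugates of elementary elements are elementary.

Let $G^{(2)}$ be the space of composable pairs, and
let $d_0,d_1,d_2$ send $(g,h)\in G^{(2)}$ to $h$, $gh$, $g$ respectively.
With $\delta_1=s_*-r_*$ and $\delta_2=d_{0*}-d_{1*}+d_{2*}$,
the first two homology groups are
\[
H_0(G)=C(X,\Z)/\Ima\delta_1,\qquad H_1(G)=\ker\delta_1/\Ima\delta_2.
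\]
A compact open subset of $G^{(2)}$ is a finite disjoint union of sets
$(C\times D)\cap G^{(2)}$,
where $C,D$ are compact open $G$-sets with $s(C)=r(D)$.
So $\Ima\delta_2$ is generated by the functions
\begin{equation}\label{relation}
1_C-1_{CD}+1_D.
\end{equation}
For $f,f'\in C_c(G,\Z)$ we write $f\sim f'$ if $f-f'\in\Ima\delta_2$.
This implies $\delta_1(f)=\delta_1(f')$.
Taking $C=D\subset X$ in \eqref{relation} gives $f\sim0$ for $f\in C(X,\Z)$.
Taking $D=C^{-1}$ then gives $-1_C\sim1_{C^{-1}}$,
so every $f$ is equivalent to a non-negative function.

\begin{lem}\label{match}
Let $p:Z\to S$ and $p':Z'\to S$ be \'etale maps
from compact spaces to a totally disconnected space.
If $p_*(1)\leq p'_*(1)$, then there is an injective \'etale map $j:Z\to Z'$
with $p'j=p$.
If $p_*(1)=p'_*(1)$, then $j$ is a homeomorphism.
\end{lem}
\begin{proof}
Cut $Z$ and $Z'$ into finitely many clopen pieces
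on which $p$ and $p'$ are injective.
The images of the pieces are compact and open.
After a refinement, any two of them are equal or disjoint.
Over each image, assign distinct pieces of $Z'$ to the pieces of $Z$,
as the hypothesis allows.
If $P'$ is assigned to $P$, let $j=(p'|P')^{-1}p$ on $P$.
In the case of equality every piece of $Z'$ is used.
\end{proof}

\section{Elementary subgroupoids}

We now fix an elementary subgroupoid $K\subset G$
and study the effect of collapsing each $K$-orbit to a point.
For $x,x'$ in the same $K$-orbit, let $[x,x']$ be
the element of $K$ with range $x$ and source $x'$.
It depends continuously on $(x,x')$, since $K$ is compact.

\subsection{The flux}

The compact set $\{(r(g),s(g))\mid g\in K\setminus X\}$ misses the diagonal.
Hence $X$ has a clopen partition $P_1,\dots,P_n$
in which no $P_k$ contains two points of one $K$-orbit.
From each $K$-orbit select the point lying in the earliest $P_k$.
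The set $Y$ of selected points is clopen,
because the sets $r(KP_k)$ are clopen.
Let $\theta:X\to KY$ be the inverse of the homeomorphism $r|KY$, and define
\[
\pi:G\to G|Y,\qquad \pi(g)=\theta(r(g))^{-1}\,g\,\theta(s(g)).
\]
This is a homomorphism which is the identity on $G|Y$
and satisfies $\pi^{-1}(Y)=K$.
It is \'etale, as $s\pi=s\theta s$ is.
The fibres of $\pi|X$ are the $K$-orbits,
so $\pi_*(1_A)(y)=\lvert A\cap K(y)\rvert$
for clopen $A\subset X$ and $y\in Y$.
Note that $\pi_*$ commutes with $s_*$ and $r_*$.
Whenever an elementary subgroupoid is chosen below,
$Y$ and $\pi$ are chosen with it.

The subgroup $[[K]]\subset[[G]]$ consists exactly of
the homeomorphisms $\kappa$ of $X$ with $\pi\kappa=\pi$:
such a $\kappa$ comes from the compact open $K$-set
$\{[\kappa(x),x]\mid x\in X\}$.
Every $\kappa\in[[K]]$ is elementary.
Indeed, its orbits have at most $n$ points,
and the fixed point set of $\kappa^k$ is $\{x\mid[\kappa^k(x),x]\in X\}$.

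\begin{df}
The flux of $f\in C_c(G,\Z)$ is $F(f)=\pi_*(f1_{G\setminus K})$.
For a compact open $G$-set $U$ we write $F(U)$ for $F(1_U)$.
\end{df}

Equivalently, $F(f)$ is $\pi_*(f)$ with its values on $Y$ replaced by zero.
The map $F$ is additive, preserves non-negativity and vanishes on $C(X,\Z)$.
For $y\in Y$,
\begin{equation}\label{out}
s_*F(f)(y)=\sum_{g\notin K,\ s(g)\in K(y)}f(g).
\end{equation}

\begin{lem}\label{homotopy}
If $\delta_1(f)=0$, then $\pi_*(f)\sim f$.
\end{lem}
\begin{proof}
Let $C$ be a compact open $G$-set so small that
$\pi$ is injective on $s(C)$ and on $r(C)$.
Applying \eqref{relation} to both sides of
$C\,\theta(s(C))=\theta(r(C))\,\pi(C)$, we get
$\pi_*(f)\sim f+\theta_*\delta_1(f)$ for $f=1_C$.
By additivity this holds for all $f$.
\end{proof}

\subsection{$G$-sets with a given flux}

The first of the next two lemmas constructs $G$-sets with a prescribed flux.
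The second is the corresponding uniqueness statement.

\begin{lem}\label{rewire}
Let $Z$ be compact and let $c:Z\to G$ be \'etale.
Let $i,j:Z\to X$ be injective \'etale maps
with $\pi i=\pi sc$ and $\pi j=\pi rc$.
Then there is a compact open $G$-set $U$ such that
$s(U)=i(Z)$, $\tau_Ui=j$ and $\pi_*(1_U)=\pi_*c_*(1)$.
\end{lem}
\begin{proof}
The map $w(z)=[j(z),rc(z)]\,c(z)\,[sc(z),i(z)]$ is continuous and satisfies
$sw=i$, $rw=j$ and $\pi w=\pi c$.
In particular it is injective and \'etale.
Take $U=w(Z)$.
\end{proof}

\begin{lem}\label{coset}
If $\tau_U,\tau_V\in[[G]]$ and $F(U)=F(V)$,
then $\tau_U=\kappa\tau_V\lambda$ for some $\kappa,\lambda\in[[K]]$.
\end{lem}
\begin{proof}
The function $d=\pi_*(1_U-1_V)$ is supported in $Y$,
so $d=s_*(d)=\pi_*(1_X-1_X)=0$.
By Lemma \ref{match} there is a homeomorphism $j:U\to V$ with $\pi j=\pi$.
Define homeomorphisms of $X$ by
\[
\lambda(s(u))=s(j(u)),\qquad\kappa(r(j(u)))=r(u)\qquad(u\in U).
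\]
They satisfy $\pi\lambda=\pi\kappa=\pi$, and
$\kappa\tau_V\lambda$ sends $s(u)$ to $r(u)$.
\end{proof}

\section{Almost finite groupoids}

In an almost finite groupoid, the flux of a given chain can be made
small compared with the $K$-orbits.
We prove this and use it to replace chains by $G$-sets.

\begin{df}[{\cite[Definition 6.2]{M12}}]
The groupoid $G$ is almost finite if, given a compact set $C\subset G$ and
$\ep>0$, one can find an elementary subgroupoid $K$ with
$\lvert CKx\setminus Kx\rvert<\ep\lvert K(x)\rvert$ for every $x\in X$.
\end{df}

Only the case $A=X$ of the next two statements is needed for the index map.

\begin{lem}\label{room}
Let $G$ be almost finite and let $A\subset X$ be clopen and $G$-full.
For any non-negative $f\in C_c(G,\Z)$
there is an elementary subgroupoid $K$ for which $s_*F(f)\leq\pi_*(1_A)$.
\end{lem}
\begin{proof}
First let $A=X$.
Write $f=1_{C_1}+\dots+1_{C_n}$ with compact open $G$-sets $C_k$,
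and choose $K$ for $C=\bigcup_kC_k$ and $\ep=1/n$.
By \eqref{out},
\[
s_*F(f)(y)=\sum_{k=1}^n\lvert C_kKy\setminus Ky\rvert
\leq\lvert K(y)\rvert=\pi_*(1_X)(y).
\]

For general $A$, take compact open $G$-sets $D_1,\dots,D_m$
whose sources cover $X$ and whose ranges lie in $A$,
and put $h=\sum_k1_{D_k}$.
Applying the first case to $mf+h$, we find $K$ such that
\[
m\,s_*F(f)\leq\pi_*(1_X)-s_*F(h)
\leq\pi_*s_*(h1_K)=\pi_*r_*(h1_K)\leq m\,\pi_*(1_A).\qedhere
\]
\end{proof}

\begin{prop}\label{realize}
Let $G$ be almost finite, and let $A,B\subset X$ be clopen with $A$ $G$-full.
If $f\in C_c(G,\Z)$ satisfies $\delta_1(f)=1_A-1_B$,
then there is a compact open $G$-set $U$
with $s(U)=A$, $r(U)=B$ and $1_U\sim f$.
\end{prop}
\begin{proof}
We may assume $f\geq0$. Choose $K$ by Lemma \ref{room}. Then
\[
e=F(f)+\bigl(\pi_*(1_A)-s_*F(f)\bigr)
\]
is a non-negative function on $G|Y$ with $s_*(e)=\pi_*(1_A)$.
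It differs from $\pi_*(f)$ only on $Y$.
Hence $\delta_1(e)=\pi_*(1_A-1_B)$, that is, $r_*(e)=\pi_*(1_B)$.
Write $e=c_*(1)$ with $Z$ compact and $c:Z\to G|Y$ \'etale.
Lemma \ref{match} gives homeomorphisms $i:Z\to A$ and $j:Z\to B$
with $\pi i=sc$ and $\pi j=rc$.
Lemma \ref{rewire} then gives $U$
with $s(U)=A$, $r(U)=B$ and $\pi_*(1_U)=e$.
Since $\delta_1(1_U-f)=0$, Lemma \ref{homotopy} yields
$1_U-f\sim e-\pi_*(f)\sim0$.
\end{proof}

As a first consequence we recover \cite[Theorem 6.12]{M12}.
See Remark \ref{overlap} concerning the hypothesis.

\begin{thm}\label{clopen}
Let $G$ be almost finite and let $A,B\subset X$ be clopen.
Assume that $A\setminus B$ is $G$-full or that $G$ is minimal.
Then $[1_A]=[1_B]$ in $H_0(G)$ if and only if
$\gamma(A)=B$ for some $\gamma\in[[G]]$.
In that case one can arrange that $\gamma^2=\id$ and
that $\gamma$ fixes every point outside $A\cup B$.
\end{thm}
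\begin{proof}
If $\tau_O\in[[G]]$ maps $A$ onto $B$, then $\delta_1(1_{OA})=1_A-1_B$.
Conversely, let $[1_A]=[1_B]$ and $A\neq B$.
In the minimal case non-empty clopen sets are $G$-full,
so by symmetry we may assume in either case that $A\setminus B$ is $G$-full.
Proposition \ref{realize} gives $U$
with $s(U)=A\setminus B$ and $r(U)=B\setminus A$.
Extend $\tau_{U\cup U^{-1}}$ by the identity.
\end{proof}

\section{The index map}

This section contains the main theorem.
Here $G$ is assumed to be essentially principal.
An element $\tau_U\in[[G]]$ then determines $U$:
if $\tau_U=\tau_V$, then $r=s$ on the open set $U^{-1}V$,
which forces $U^{-1}V=X$.

\begin{df}[{\cite[Definition 7.1]{M12}}]
The index map $I:[[G]]\to H_1(G)$ is given by $I(\tau_U)=[1_U]$.
It is a homomorphism by \eqref{relation}.
\end{df}

\subsection{Surjectivity}

\begin{thm}\label{surjective}
If $G$ is almost finite, then $I([[G]])=H_1(G)$.
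\end{thm}
\begin{proof}
This is Proposition \ref{realize} with $A=B=X$.
\end{proof}

\subsection{The kernel}

\begin{df}
A function $t\in C_c(G,\Z)$ is triangular if there are a compact space $Z$,
a homeomorphism $T$ of $Z$ all of whose orbits have three points,
and an \'etale map $c:Z\to G$ such that $t=c_*(1)$ and
the product $c(T^2z)c(Tz)c(z)$ is defined and is a unit for every $z\in Z$.
\end{df}

Finite sums of triangular functions, including the empty sum, are triangular.
If $C,D$ are compact open $G$-sets with $s(C)=r(D)$, then
\[
t(C,D)=1_C+1_D+1_{(CD)^{-1}}
\]
is triangular.
To see this, let $Z$ be the disjoint union of $D$, $C$ and $(CD)^{-1}$,
and let $T$ act by $h\mapsto g\mapsto(gh)^{-1}\mapsto h$
for composable $g\in C$ and $h\in D$.
The generators of $\Ima\delta_2$ can be written as
\begin{equation}\label{difference}
1_C-1_{CD}+1_D=t(C,D)-t(CD,s(D))+1_{s(D)}.
\end{equation}

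\begin{lem}\label{triangle}
Let $K$ be an elementary subgroupoid, $A\subset X$ a clopen set and
$t$ a triangular function with $2s_*F(t)\leq\pi_*(1_A)$.
Then there is an elementary $\tau_O\in[[G]]$ such that
$\tau_O^3=\id$, $O\subset X\cup G|A$ and $F(O)=F(t)$.
\end{lem}
\begin{proof}
Let $Z,T,c$ be as in the definition.
The $T$-orbits which $c$ maps into $K$ form a clopen set.
We discard them, which does not change $F(t)$.
If two sides of a triangle lie in $K$, so does the third.
Hence $c(z)\in K$ now implies $c(Tz)\notin K$,
and it also implies $\pi sc(Tz)=\pi rc(z)=\pi sc(z)$.
So at least half of each fibre of $\pi sc$ is mapped by $c$ outside $K$,
which means that
\[
(\pi sc)_*(1)\leq2s_*F(t)\leq\pi_*(1_A).
\]
By Lemma \ref{match} there is an injective \'etale map $i:Z\to A$
with $\pi i=\pi sc$.
The map $j=iT$ satisfies $\pi j=\pi rc$.
Lemma \ref{rewire} gives $U$ with $s(U)=r(U)=i(Z)$,
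$\tau_U=iTi^{-1}$ and $F(U)=F(t)$.
Put $O=U\cup(X\setminus i(Z))$.
Then $\tau_O^3=\id$, and both $\tau_O$ and $\tau_O^2$ have
the clopen fixed point set $X\setminus i(Z)$.
\end{proof}

\begin{thm}\label{kernel}
If $G$ is almost finite, then every $\gamma\in\ker I$ is a product
$\gamma_1\gamma_2\gamma_3$ of three elementary elements of $[[G]]$
with $\gamma_2^3=\gamma_3^3=\id$.
\end{thm}
\begin{proof}
Let $\gamma=\tau_U$.
By \eqref{difference} there are triangular functions $t_1,t_2$ such that
\[
1_U+t_1-t_2\in C(X,\Z).
\]
Use Lemma \ref{room} to choose $K$ with
$s_*F(1_U+2t_1+2t_2)\leq\pi_*(1_X)$, and put $A=s(U\cap K)$.
For $k=1,2$ we have
\[
2s_*F(t_k)\leq\pi_*(1_X)-s_*F(U)=\pi_*(1_A),
\]
so Lemma \ref{triangle} provides an elementary $\alpha_k=\tau_{O_k}$
with $\alpha_k^3=\id$, $O_k\subset X\cup G|A$ and $F(O_k)=F(t_k)$.

Consider the composable pairs $(g,h)\in U\times O_1$.
They correspond bijectively to the elements $g$ of $U$,
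to the elements $h$ of $O_1$, and to the elements $gh$ of $UO_1$.
In each pair either $h$ is a unit, or $s(g)\in A$ and therefore $g\in K$.
So one of $\pi(g),\pi(h)$ is a unit, and $\pi(gh)$ equals the other.
It follows that
\[
F(UO_1)=F(U)+F(O_1)=F(1_U+t_1)=F(t_2)=F(O_2).
\]
By Lemma \ref{coset}, $\gamma\alpha_1=\kappa\alpha_2\lambda$
with $\kappa,\lambda\in[[K]]$. Thus
\[
\gamma=(\kappa\lambda)\,(\lambda^{-1}\alpha_2\lambda)\,\alpha_1^{-1},
\]
and all three factors are elementary.
\end{proof}

\begin{rem}
Setting $\gamma_4=\id$, we get $\gamma=\gamma_1\gamma_2\gamma_3\gamma_4$
with $\gamma_1,\gamma_2^2,\gamma_3,\gamma_4$ elementary.
This is the statement of \cite[Theorem 7.13]{M12}.
Second countability, which is assumed there, has not been used.
\end{rem}

\subsection{Consequences}

Let $[[G]]_0$ be the subgroup generated by the elementary elements.
A transposition is an elementary element whose square is the identity.
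For principal groupoids, the description of $\ker I$ below is due to Matui
(\cite[Corollary 7.16]{M12}, \cite[Theorem 3.3]{M16}).

\begin{cor}\label{quotient}
If $G$ is almost finite, then $\ker I=[[G]]_0$,
and $I$ induces an isomorphism $[[G]]/[[G]]_0\cong H_1(G)$.
Every element of $\ker I$ is a product of six transpositions.
\end{cor}
\begin{proof}
In view of Theorems \ref{surjective} and \ref{kernel},
it is enough to show that an elementary $\gamma=\tau_U$
has index zero and is a product of two transpositions.
The finitely many powers $U^k$ form a compact open subgroupoid $K$.
It is principal, because $\{g\in U^k\mid r(g)=s(g)\}$ is open
and hence contained in $X$.
Lemma \ref{homotopy} gives $1_U\sim\pi_*(1_U)\in C(Y,\Z)$,
so $I(\gamma)=0$.
Next, $\sigma(\gamma^k(y))=\gamma^{-k}(y)$ for $y\in Y$ and $k\in\Z$
defines an element $\sigma\in[[K]]$.
Both $\sigma$ and $\gamma\sigma$ are transpositions,
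and $\gamma=(\gamma\sigma)\sigma$.
\end{proof}

\begin{rem}
The map $\tau_U\mapsto1_U$ is a homomorphism
from $[[G]]$ to the unitary group of $C^*_r(G)$,
and unitaries of finite order are trivial in $K_1$.
So, as in \cite[Corollary 7.15]{M12}, the two theorems give
a homomorphism $H_1(G)\to K_1(C^*_r(G))$
sending $I(\tau_U)$ to the class of $1_U$.
\end{rem}

\section{Examples}

We finish by showing that two factors do not suffice in Theorem \ref{kernel},
and that the hypothesis of Theorem \ref{clopen} cannot simply be dropped.
Both examples exploit the fact that almost finiteness
need not pass to reductions (compare \cite{ABBL}).

Let $H$ be an \'etale groupoid whose unit space $\Omega$ is a Cantor set,
and regard $\N\times\N$ as the full equivalence relation on $\N$.
Let $H^+$ be $(\N\times\N)\times H$ with one unit adjoined,
so that its unit space $X$ is the one-point compactification
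of $\N\times\Omega$ and is clopen in $H^+$.
Then $X$ is a Cantor set.
We identify $\Omega$ with $\{1\}\times\Omega$ and $H$ with $H^+|\Omega$.

The groupoid $H^+$ is almost finite.
Indeed, a compact set $C\subset H^+$ lies in
$X\cup(\{1,\dots,n\}^2\times C')$ for some $n$ and some compact $C'\subset H$.
For $m\geq n$ let $K=X\cup(\{1,\dots,m\}^2\times\Omega)$.
Then $\lvert CKx\setminus Kx\rvert$ is bounded independently of $m$ and $x$,
and it vanishes unless $\lvert K(x)\rvert=m$.

\begin{prop}\label{sharp}
There are a second countable, principal, almost finite groupoid $G$
on a Cantor set and an element $\gamma\in\ker I$
which is not a product of two elements of finite order in $[[G]]$.
\end{prop}
\begin{proof}
Let $\Gamma$ be the free group on $a,b$.
It acts freely on its profinite completion $\Omega$,
preserving the Haar probability measure $\mu$.
Let $H$ be the transformation groupoid and let $G=H^+$.
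Let $\gamma$ act as $(aba^{-1}b^{-1})^{10}$ on $\Omega$
and trivially elsewhere.
Being a power of a commutator in $[[G]]$, it lies in $\ker I$.

Suppose that $\gamma=\alpha\beta$ with $\alpha,\beta\in[[G]]$ of finite order.
Their first return maps $\alpha',\beta'$ to $\Omega$
belong to $[[H]]$ and have finite order.
Let $x\in\Omega$ have return time $k$ under $\beta$.
For $0<l<k$ the point $\beta^l(x)$ is outside $\Omega$
and so is fixed by $\gamma$,
which says that $\alpha(\beta^{l+1}(x))=\beta^l(x)$.
Thus $\alpha$ leads from $\beta^k(x)$ back through these points
and then to $\alpha\beta(x)=\gamma(x)\in\Omega$.
This proves $\gamma|\Omega=\alpha'\beta'$.

We now average a counting quasimorphism of R. Brooks \cite{B}
in the manner of \cite{GG}.
For a reduced word $w\in\Gamma$, let $q(w)$ be the number of occurrences
of $ab$ minus the number of occurrences of $b^{-1}a^{-1}$.
We have $q(w^{-1})=-q(w)$, and $q$ is additive up to an error of at most $1$
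on products without cancellation.
Hence $\lvert q(vw)-q(v)-q(w)\rvert\leq3$ for all $v,w$.
For $\eta\in[[H]]$ write $\eta(x)=w_\eta(x)x$
with $w_\eta:\Omega\to\Gamma$ continuous, and put
$Q(\eta)=\int q(w_\eta(x))\,d\mu(x)$.
Since $w_{\eta\zeta}(x)=w_\eta(\zeta(x))w_\zeta(x)$
and $\zeta$ preserves $\mu$,
\[
\lvert Q(\eta\zeta)-Q(\eta)-Q(\zeta)\rvert\leq3\qquad(\eta,\zeta\in[[H]]).
\]
If $\eta^n=\id$, this gives $n\lvert Q(\eta)\rvert\leq3(n-1)$.
Therefore $\lvert Q(\alpha'\beta')\rvert\leq9$,
whereas $Q(\gamma|\Omega)=10$.
\end{proof}

For minimal $\Z$-actions two factors are enough (\cite[Lemma 4.1]{M06}).
We do not know whether this is so for all minimal almost finite groupoids.

\begin{rem}\label{overlap}
In the arXiv text of \cite{M12}, Theorem 6.12 is stated
for arbitrary $G$-full clopen sets $A$ and $B$,
and its proof begins by assuming them disjoint.
Theorem \ref{clopen} covers the disjoint case,
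and also the minimal case, which is the one quoted in \cite[Theorem 3.3]{M16}.
For overlapping sets some extra hypothesis is necessary.
Let $H$ be the groupoid of the one-sided full shift on two symbols
and let $G=H^+$.
The shift maps each of the two cylinders of length one
homeomorphically onto $\Omega$,
so $[1_\Omega]=2[1_\Omega]$, that is, $[1_\Omega]=0$.
Hence $X$ and $X\setminus\Omega$ are $G$-full clopen sets
with the same class in $H_0(G)$,
but no homeomorphism of $X$ maps one onto the other.
\end{rem}

\end{document}
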